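\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title[Subgroups of small index]{A short elementary proof of Szepietowski's theorem on subgroups of small index in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szepietowski classified the subgroups of small index in the mapping class group of a nonorientable surface and in its twist subgroup, using the orientable classification of Berrick, Gebhardt and Paris. We give a one-page deduction of the nonorientable theorem from the orientable one. We then prove the orientable input by elementary counting, without a computer. The resulting lower bound on the index of the remaining subgroups is better than the known one.
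\end{abstract}

\maketitle

\section{Introduction}

Let $S_{g,n}$ and $N_{h,n}$ be the compact orientable and nonorientable surfaces of genus $g$ and $h$ with $n$ boundary components. Write $\M(\cdot)$ for the mapping class group and $\T(\cdot)$ for its subgroup generated by Dehn twists. Put $m_g^\pm=2^{g-1}(2^g\pm1)$. For $g=\lfloor (h-1)/2\rfloor$, the action on mod $2$ homology maps $\M(N_{h,n})$ and $\T(N_{h,n})$ onto $\Sp(2g,\F)$, in which the orthogonal groups $O^\pm(2g,\F)$ have index $m_g^\pm$.

\begin{thmA}
Let $h\ge7$, $n\in\{0,1\}$ and $g=\lfloor (h-1)/2\rfloor$. Let $G$ be $\M(N_{h,n})$ or $\T(N_{h,n})$.
\begin{enumerate}
\item $\T(N_{h,n})$ is the only subgroup of index $2$ in $\M(N_{h,n})$.
\item Up to conjugacy, $G$ has exactly one subgroup of index $m_g^-$ and exactly one of index $m_g^+$. They are the preimages of $O^-(2g,\F)$ and $O^+(2g,\F)$.
\item Every other proper subgroup of $G$ has index greater than $m_g^+$, and at least $6m_{g-1}^-$ if $g\ge4$.
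\end{enumerate}
\end{thmA}

Fix $g\ge3$ and put $\mu=m_{g-1}^-$. Call a positive integer, or a set of that size, \emph{small} if it is at most $36=6\mu$ when $g=3$, or less than $6\mu$ when $g\ge4$. The numbers $m_g^\pm$ are small, and
\begin{equation}\label{size}
6\mu=3(4^{g-1}-2^{g-1})<3\cdot4^{g-1}<2m_g^-<4^g-1.
\end{equation}
Let $Q^+$ and $Q^-$ be the sets of quadratic forms on $H_1(S_{g,1};\F)$ that refine the intersection form and have Arf invariant $0$ and $1$ respectively.

\begin{thmB}
Let $g\geq3$. Every small transitive $\M(S_{g,1})$-set with more than one point is isomorphic to $Q^-$ or $Q^+$.
\end{thmB}

\subsection*{Previous results}
With $5m_{g-1}^-$ in place of $6m_{g-1}^-$ for $g\ge4$, Theorem A is the main theorem of Szepietowski \cite{Sz}, and Theorem B is due to Berrick, Gebhardt and Paris \cite{BGP}. I know of no other proofs. These papers also treat cases not considered here: $h=5,6$ in a separate theorem of \cite{Sz}, and any number of boundary components in \cite{BGP}.

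The proof in \cite{BGP} is a long induction that uses computer calculations in low genus. The proof in \cite{Sz} uses that result, together with the decomposition of $Q^\pm$ under $\M(S_{g-1,1})$. It computes several centralisers in symmetric groups by induction on $g$, and proves a transitivity lemma. It then determines the action generator by generator, distinguishing the two groups and the two parities of $h$.

\subsection*{What is new}
Section 3 replaces that argument by one observation: \emph{modulo the common kernel of the small actions of the twist subgroup, a crosscap slide is central}. No decomposition of $Q^\pm$, centraliser computation or generating set for the twist subgroup is needed. A reader who takes \cite{BGP} as given, as \cite{Sz} does, has Szepietowski's full theorem at the end of Section 3.

Section 4 proves Theorem B directly. This removes the dependence on \cite{BGP} and improves the constant $5$ to $6$. No classification of subgroups of $\Sp(2g,\F)$ is used. Both sections rest on the same device, which is to record which Dehn twists fix a given point.

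\section{Preliminaries}

Curves are simple, closed and two-sided, and intersections are counted up to isotopy. We write $t_c$ for a Dehn twist about $c$. Twists about disjoint curves commute, and twists about curves meeting once satisfy the braid relation. We use the change of coordinates principle \cite[\S1.3]{FM} freely. In particular, all nonseparating curves in $S_{g,1}$ are equivalent under $\M(S_{g,1})$, and so are all pairs of curves meeting once. We also use the following standard facts on generators and abelianisations.

\begin{itemize}
\item[(F1)] For $g\ge2$, $\M(S_{g,1})$ is generated by the twists about the Humphries curves $c_0,\dots,c_{2g}$. Here $c_1,\dots,c_{2g}$ is a chain, and $c_0$ meets $c_4$ once and misses the others. If $S_{g,2}$ is obtained by attaching a band to $S_{g,1}$, then $\M(S_{g,2})$ is generated by $\M(S_{g,1})$ and the twist about any one nonseparating curve running once over the band. See \cite[\S4.4]{FM} and \cite[Prop.~2.10]{LP}.

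\item[(F2)] $\M(S_{g,1})$ is perfect for $g\ge3$ \cite[\S5.1]{FM}. The braid group on six strands has perfect commutator subgroup \cite{GL}, and hence so does its quotient $\M(S_{2,1})$.

\item[(F3)] View $N_{h,1}$, $h\ge7$, as a disc with $h$ crosscaps in a row. For $1\le i<h$ let $c_i$ be the standard curve through crosscaps $i$ and $i+1$, and let $c_0$ be the one through crosscaps $1,2,3,4$. For $g=\lfloor (h-1)/2\rfloor$, the curves $c_0,\dots,c_{2g}$ are the Humphries curves of a subsurface $S_{g,1}$. The group $\M(N_{h,1})$ is generated by $t_{c_0},\dots,t_{c_{h-1}}$ and the crosscap slide $y$ that pushes the last crosscap once along $c_{h-1}$. See \cite[Thms.~3.1 and 3.5, relation (C5a)]{PS}.

\item[(F4)] For $h\ge7$ and $n\le1$, $\T(N_{h,n})$ has index $2$ in $\M(N_{h,n})$ and is its commutator subgroup \cite{Kor,St1,St2}.
\end{itemize}

\subsection*{Quadratic forms}
Put $\Gamma=\M(S_{g,1})$ and $H=H_1(S_{g,1};\F)$, with intersection form $\ip{\ ,\ }$. We use the same letter for a curve and its class. The classes $c_1,\dots,c_{2g}$ form a basis of $H$, and $c_0=c_1+c_3$. The group $\Gamma$ maps onto $\Sp(H)$, with $t_c$ acting as the transvection $\tau_c(v)=v+\ip{c,v}c$.

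Our quadratic forms satisfy $q(u+v)=q(u)+q(v)+\ip{u,v}$. By Arf's classification, $Q^+$ and $Q^-$ are their two $\Sp(H)$-orbits, of sizes $m_g^\pm$ and with stabilisers $O^\pm(2g,\F)$. We have the standard formulas
\begin{equation}\label{forms}
\tau_cq=q+(1+q(c))\ip{c,\cdot},\qquad
\Arf\bigl(q+\ip{c,\cdot}\bigr)=\Arf(q)+q(c).
\end{equation}

\subsection*{The switching rule}
Suppose that a group containing the twists under discussion acts on a set $X$. For $x\in X$, define elements of $\F$ by
\[
p_x(c)=\begin{cases}1&\text{if }t_cx=x,\\0&\text{otherwise,}\end{cases}
\qquad\quad
\delta(x)=p_x(c_0)+p_x(c_1)+p_x(c_3).
\]
We say that $X$ obeys the \emph{switching rule} if, for all curves $a,b$ meeting at most once,
\begin{equation}\tag{S}\label{S}
t_ax\ne x\quad\Longrightarrow\quad p_{t_ax}(b)=p_x(b)+\ip{a,b}.
\end{equation}
This is the move of the ``lit-only $\sigma$-game'', whose connection with quadratic forms is well known; see \cite{Hu}.

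For disjoint curves, \eqref{S} is automatic because the twists commute. The $\Gamma$-sets $Q^\pm$ obey the rule by \eqref{forms}, since there $p_q(c)=q(c)$ for nonseparating $c$. Finally, the rule implies that $t_a$ preserves $\delta$ whenever $a$ meets each Humphries curve at most once, because $c_0+c_1+c_3=0$.

\section{Theorem B implies Theorem A}

Part (1) follows from (F4). The groups for $n=0$ are quotients of those for $n=1$, compatibly with the action on homology. So let $\M=\M(N_{h,1})$ and $\T=\T(N_{h,1})$, and use the notation of (F3). We also write $\Gamma$ for the image of $\Gamma$ in $\T$.

The classes of self-intersection zero form a hyperplane in $H_1(N_{h,0};\F)$. It contains $H$ with codimension at most one, so its quotient by its radical is $H$. This gives the homomorphism $\M\to\Sp(H)$, and so extends the action of $\Gamma$ on $Q^\pm$ to $\M$. We must show that a subgroup of small index in $\M$ or $\T$ either contains $\T$ or is the stabiliser of a form.

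Let $X$ be any small $\T$-set. By Theorem B and \eqref{size}, as a $\Gamma$-set it is $Q\sqcup X_0$, where $Q\in\{\emptyset,Q^-,Q^+\}$ and $X_0$ is fixed pointwise. In particular $\Gamma$ acts on $X$ through $\Sp(H)$. Any two curves in $N_{h,1}$ that meet once lie in some subsurface homeomorphic to $S_{g,1}$. Applying Theorem B to that subsurface shows that $X$ obeys the switching rule.

\begin{lemma}
Let $c\subset N_{h,1}$ be a curve that is nonzero in $H$ and meets each of $c_0,\dots,c_{2g}$ at most once. Then $t_c$ acts on $X$ as $\tau_c$.
\end{lemma}

\begin{proof}
Suppose that $t_c$ moves $x$. By \eqref{S}, the points $x$ and $t_cx$ have the same value of $\delta$, but differ in some $p(c_i)$. On $Q$ we have $\delta=0$, while on $X_0$ we have $\delta=1$ and all $p(c_i)=1$. Hence both points lie in $Q$. Writing $x=q$, rule \eqref{S} gives $t_cq=q+\ip{c,\cdot}$. These two forms have the same Arf invariant, so $q(c)=0$ and $t_cq=\tau_cq$ by \eqref{forms}.

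Thus $t_c$ agrees with $\tau_c$ at every point that $t_c$ moves. The two permutations move equally many points, since both are conjugate to $t_{c_i}^{\pm1}$ for a Humphries curve $c_i$ meeting $c$ once. So they are equal.
\end{proof}

Let $R$ be the intersection of the kernels of all actions of $\T$ on small sets. It is normal in $\M$. We claim that
\begin{equation}\label{TGR}
\T=\Gamma R.
\end{equation}
The slide $y$ preserves every $c_i$ except $c_{h-2}$. That curve crosses the path of the slide once, so $y$ simply pushes it across the last crosscap. Hence $y(c_{h-2})$ and $c_{h-2}$ are disjoint and together bound a M\"obius band with a hole. It follows that, for $0\le i<h$, the curves $c_i$ and $y(c_i)$ satisfy the hypothesis of the Lemma and have the same class in $H$. The Lemma therefore gives
\[
t_{c_i}\in\Gamma R\qquad\text{and}\qquad
y\,t_{c_i}y^{-1}=t_{y(c_i)}^{\pm1}\equiv t_{c_i}\pmod R .
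\]
By (F3), $\M/R$ is generated by the image of $\Gamma$ and the central element $yR$. So $\T=[\M,\M]$ lies in $\Gamma R$, which proves \eqref{TGR}.

Now let $J$ be a proper subgroup of small index in $\T$. By \eqref{TGR}, $\Gamma$ is transitive on $\T/J$, so Theorem B gives a $\Gamma$-isomorphism $\T/J\cong Q^\pm$. Since $R$ acts trivially on both sides, it is a $\T$-isomorphism. Hence $J$ is the stabiliser $\T_q$ of a form $q$.

Finally, let $J$ be a subgroup of small index in $\M$ that does not contain $\T$. Then $J\cap\T=\T_q$ for some $q$. For $j\in J$ we have $\T_{jq}=j\T_qj^{-1}=\T_q$. So $jq$ and $q$ are fixed by the same twists $t_{c_i}$, and therefore $jq=q$. Thus $J\subseteq\M_q$, and equality holds because $[\M:J]<2m_g^-$. \qed

\section{Proof of Theorem B}

We use induction on $g\ge3$. Let $X$ be a small transitive $\Gamma$-set with $|X|>1$. Call an orbit of a group \emph{abelian} if the group acts on it through an abelian quotient. A \emph{cycle} of an element $t$ is an orbit of $\ip t$, possibly a single point.

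Write $S_{g,1}$ as the boundary connected sum of a surface $S'\cong S_{g-1,1}$ containing $c_0,\dots,c_{2g-2}$ and a one-holed torus $S''$ containing $c_{2g}$, with $c_{2g-1}$ meeting each in one arc. Put $b=c_{2g}$, $c=c_{2g-1}$ and $d=c_{2g-2}$. Let $a\subset S''$ be the curve that meets $b$ once and misses $c$. Then $a,b,c,d$ is a chain, and the subgroups
\[
K=\M(S'),\qquad B=\ip{t_a,t_b}
\]
commute. As in \cite{BGP}, a lower bound on the orbits of $K$ restricts the permutations that commute with $K$. Our aim is the switching rule.

\step{0}{Every $K$-orbit with fewer than $\mu$ points, in any $K$-set, is abelian.}

For $g\ge4$ this follows from the induction hypothesis. For $g=3$ we have $\mu=6$, and the claim is a case of a theorem of Artin and Lin on braid groups. Here is a proof.

Suppose that $K\to\Sym(5)$ has nonabelian image, and let $s_1,\dots,s_5$ be the images of the twists about the chain $c_1,c_2,c_3,c_4,c_0$. No two neighbours commute, for otherwise they would be equal, and then all the $s_i$ would be equal. Comparing with $s_2$ and $s_4$ shows that $s_1,s_3,s_5$ are distinct. The centraliser of $s_5\ne1$ contains $s_1$ and $s_2$, which are conjugate in it and do not commute. So it is neither abelian nor dihedral of order $8$, which forces $s_5$ to be a transposition. But $\Sym(5)$ does not contain three distinct commuting transpositions.

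\step{1}{$K$ has no abelian orbit in $X$.}

If $u,v$ satisfy the braid relation and $\omega\subseteq X$, then
\begin{equation}\label{braid}
v\omega=\omega\ \text{ and }\ vu\omega=u\omega\quad\Longrightarrow\quad u\omega=\omega,
\end{equation}
since $u\omega=vuv\omega=uvu\omega=u^2\omega$. (Compare \cite[Lemma 1.2]{BGP}.)

Suppose that $\omega$ is an abelian $K$-orbit. It is a cycle of $t_e$ for every nonseparating curve $e\subset S'$, because these twists generate $K$ and are conjugate in $K$. Put $\eta=t_c\omega$. We first show that
\begin{equation}\label{eta}
\eta\neq\omega\quad\Longrightarrow\quad t_a\eta=t_b\eta.
\end{equation}

The count that follows adapts an argument of Kolay \cite{Kol}. Take curves $e_1,\dots,e_{2g-2}$ forming a geometric symplectic basis of $S'$. For each nonempty $I\subseteq\{1,\dots,2g-2\}$ there is an arc in $S'$, with the same ends as $c\cap S'$, that meets $e_i$ once for $i\in I$ and misses the other $e_i$. To obtain it, band-sum a boundary-parallel arc with at most one curve, of slope $0$, $\infty$ or $1$, in each handle. This arc is nonseparating, so it equals $k_I(c)\cap S'$ for some $k_I\in K$.

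Assume $\eta\ne\omega$, and consider the sets $k_I\eta=t_{k_I(c)}\omega\neq\omega$. For $i\notin I$, the set $k_I\eta$ is a cycle of $t_{e_i}$, by commutation. For $i\in I$, it is not preserved by $t_{e_i}$, by \eqref{braid}. The same holds for its $B$-translates. So if $\eta$ has $r$ translates under $B$, we obtain $r$ sets for each $I$, and all these sets are distinct.

If $|\omega|=1$, they give $r(4^{g-1}-1)$ points. If $|\omega|\ge2$, those with $1\notin I$ are distinct cycles of $t_{e_1}$, and so cover at least $2r(2^{2g-3}-1)$ points. In both cases $r(4^{g-1}-2)\le|X|$, so $r\le2$ by \eqref{size}. Since $t_a$ and $t_b$ are conjugate in $B$, this proves \eqref{eta}.

Next we show that $t_a\omega=\omega$. If $\eta=\omega$, this holds because $t_a\in\ip{K,t_c}$ by (F1), as $a$ is a boundary curve of a neighbourhood of $S'\cup c$. If $\eta\ne\omega$, then \eqref{eta} gives $t_a\omega=u\omega$, where $u=t_c^{-1}t_bt_c=t_bt_ct_b^{-1}$. Now $t_d$ satisfies the braid relation with $u$, and it preserves both $\omega$ and $t_a\omega$. So $t_a\omega=\omega$ by \eqref{braid}.

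Thus $t_a$ preserves every abelian $K$-orbit. Since $B$ permutes these orbits, the conjugate $t_b$ also preserves each of them. If $\eta\ne\omega$, then $t_b\eta=t_a\eta=t_ct_a\omega=\eta$ and $t_b\omega=\omega$, contradicting \eqref{braid}. So $\omega$ is preserved by $K$, $t_c$ and $t_b$, and hence $\omega=X$. Then $t_{c_1}=t_{c_2}$ on $X$. By conjugation all the Humphries twists agree on $X$, which is impossible because $\Gamma$ is perfect.

\step{2}{Every $B$-orbit $O\subseteq X$ has at least $\mu$ translates under $K$.}

Otherwise $[K,K]$ preserves $O$, by Step 0. Its image $P$ in $\Sym(O)$ is perfect by (F2) and nontrivial by Step 1. It acts freely, because it commutes with the transitive group $B$. So $|P|\le6\mu$.

For $g=3$ this is impossible, since $36<60$. For $g\ge4$, $P$ is a quotient of $K$, so by Step 0 its proper subgroups have index at least $\mu$, and hence order at most $6$. Applying this to the Sylow subgroups shows that $|P|$ divides $60$. Then $P\cong A_5$, which has a subgroup of order $12$, a contradiction.

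\step{3}{Every nonabelian $B$-orbit in $X$ has exactly three points.}

Suppose that $O$ is a nonabelian $B$-orbit of size $\ell\ge4$. By Step 2 we have $\ell\le6$, and $\ell=6$ only if $g=3$ and $|X|=36$. Moreover, the $K$-translates of $O$ cover at least $\ell|X|/6\geq 2|X|/3$ points. The same is true of any $B$-orbit of size $\ell$, so all such orbits are translates of $O$.

Choose $g$ disjoint one-holed tori in $S_{g,1}$. They can be permuted arbitrarily by $\Gamma$, and they give commuting conjugates $B_1,\dots,B_g$ of $B$. Let $D_i$ be the union of the $B_i$-orbits of size $\ell$. It is invariant under all of $B_1,\dots,B_g$.

Let $\alpha$ be the order of the automorphism group of the $B$-set $O$. This group acts freely, and its orbits are the classes of points with equal stabiliser in $B$. If $x\in D_i$ and a subgroup $U\le\Gamma$ commutes with $B_i$, then the points of $B_ix\cap Ux$ have equal stabiliser in $B_i$. So $Ux$ has at least $\ell/\alpha$ translates under $B_i$. By induction on $k\geq1$,
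\begin{equation}\label{prod}
x\text{ lies in $k$ of the sets }D_i\quad\Longrightarrow\quad |B_1\cdots B_g\,x|\ge\ell\,(\ell/\alpha)^{k-1}.
\end{equation}

\emph{Suppose that $\alpha=1$.} By averaging, some point lies in exactly $g-j$ of the $D_i$, where $j\le g/3$. By symmetry, every set of $g-j$ indices occurs as $\{i:x\in D_i\}$ for some $x$. Different sets give different orbits of $B_1\cdots B_g$. Hence
\[
|X|\ge\binom gj4^{g-j}\ge\binom{3j}j4^{g-j}\ge3\cdot4^{g-1},
\]
contradicting \eqref{size}. The last inequality is clear for $j\le1$, and from then on $\binom{3j}{j}$ grows by a factor of at least $4$ at each step.

\emph{Suppose that $\alpha>1$.} If $\ell$ is $4$ or $5$, then $B$ acts on $O$ through $C_2\wr C_2$ or $C_5$. Conjugate elements commute in these groups, so $O$ would be abelian. Hence $\ell=6$, $g=3$, $|X|=36$, and each $D_i$ is $X$. If $\alpha=2$, then \eqref{prod} gives $|X|\ge54$. So $3$ divides $\alpha$, and $B$ acts on each of its orbits through $C_3\wr C_2$.

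On each orbit, the noncommuting conjugates $t_a,t_b$ lie outside the base group $C_3\times C_3$. Their squares are therefore central, hence equal, and their cubes are distinct involutions. The product of two distinct involutions of $C_3\wr C_2$ has no fixed point. By conjugation, all $t_{c_i}^2$ agree on $X$, and $t_{c_1}^3,\dots,t_{c_6}^3$ satisfy the Coxeter relations of $\Sym(7)$ on $X$. So $\Sym(7)$ acts on $36$ points, and no point stabiliser $J$ contains a $3$-cycle.

Bochert's classical argument \cite[\S3.3]{DM} rules this out. Let $\Delta\subseteq\{1,\dots,7\}$ be a largest set with $J\cap\Sym(\Delta)=1$. If $|\Delta|\le3$, then the complement of $\Delta$ supports some $u\in J$ that moves a point $i$, and $\Delta\cup\{i\}$ supports some $v\in J$ that moves $i$. Then $[u,v]$ is a $3$-cycle. So $|\Delta|\ge4$, and every orbit has at least $24$ points. The action is therefore transitive and $|J|=140$. By Sylow's theorems, $J$ has normal subgroups of orders $5$ and $7$. But $\Sym(7)$ has no element of order $35$.

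\step{4}{$X$ obeys the switching rule.}

By conjugation, Step 3 applies to any two curves meeting once. On a nonabelian orbit of the group generated by their twists, the twists act as two distinct transpositions of three points, and \eqref{S} holds there. It remains to show that the abelian orbits are single points.

Otherwise, two adjacent Humphries curves $e,e'$ have twists that agree on a common cycle $O$ with $|O|>1$. Let $e''$ be another Humphries curve meeting $e'$. Then $t_{e''}$ commutes with $t_e$, so it fixes all points of $O$ or none. If the $\ip{t_{e'},t_{e''}}$-orbit containing $O$ were nonabelian, $t_{e''}$ would fix exactly one of the two points of $O$. So that orbit is abelian, and $t_{e''}=t_{e'}$ on $O$. Continuing through the tree of Humphries curves, we find that all their twists agree on $O$. This is impossible because $\Gamma$ is perfect.

\step{5}{$X$ is isomorphic to $Q^-$ or $Q^+$.}

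By Step 4, every Humphries twist preserves $\delta$, so $\delta$ is constant on $X$.

Suppose that $\delta=1$. Then for each $x$ there is a linear form $\lambda_x$ on $H$ with $\lambda_x(c_i)=p_x(c_i)+1$ for $0\le i\le2g$. Transvections act on linear forms by $\tau_v\lambda=\lambda+\lambda(v)\ip{v,\cdot}$, so \eqref{S} says that $x\mapsto\lambda_x$ is $\Gamma$-equivariant. Its image contains a nonzero form, and hence all $4^g-1$ of them. This contradicts \eqref{size}.

So $\delta=0$, and for each $x$ there is a quadratic form $q_x$ with $q_x(c_i)=p_x(c_i)$ for $0\le i\le2g$. By \eqref{S} and \eqref{forms}, the map $x\mapsto q_x$ is $\Gamma$-equivariant. It therefore maps $X$ onto $Q^-$ or $Q^+$ with fibres of equal size. Since $|X|<2m_g^-$, it is a bijection. \qed

\end{document}
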